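\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\sqrtn}{\sqrt{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}
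\newenvironment{claim}{\medskip\noindent{\it Claim:\/} }{\medskip}

\title[Universality for zeros of non-Gaussian sections]
{Universality of correlations between zeros of non-Gaussian sections on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher, Shiffman and Zelditch found a universal scaling limit for the correlations between common zeros of Gaussian holomorphic sections of $L^N$, where $L$ is a positive line bundle on a compact complex manifold. We prove that the same limit holds, in every dimension and codimension and across the diagonals, when the coefficients in a delocalized orthonormal basis are i.i.d.\ with mean zero and finite variance. Their law may be discrete; if it is not isotropic, the pseudo-covariance of the sections must tend to zero. We give a rate of convergence, and show that delocalization is also necessary for isotropic laws with non-Gaussian fourth moment. The main step is a tail bound for the local volume of the zero set, valid for every orthonormal basis.
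\end{abstract}

\maketitle

\section*{Introduction}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact complex manifold $M$ of dimension $m$, and let $1\le k\le m$. The subject of this paper is the common zero set, at the length scale $1/\sqrtn$, of $k$ random sections
\begin{equation}\label{sections}
s_j=\sum_\al \xi_{j\al}S^N_\al\in H^0(M,L^N),\qquad j=1,\dots,k.
\end{equation}
Here $\{S^N_\al\}$ is an orthonormal basis and the $\xi_{j\al}$ are independent copies of a complex random variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. For standard complex Gaussian $\xi$, Bleher, Shiffman and Zelditch \cite[Theorem 3.6]{BSZ} proved that the scaled $n$-point zero correlation functions converge, off the diagonals and with error $O(N^{-1/2})$, to a limit $K^\infty_{nkm}$ that does not depend on $M$, $L$, $h$ or the base point. We show that the limit does not depend on the law of $\xi$ either.

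A few definitions are needed to state the results; details are in \S\ref{notation}. When $\xi$ is discrete, correlation \emph{functions} do not exist, so we use measures. Dilate the volume measure of the zero set by $\sqrtn$ in normal coordinates at a point $z^0$, and let $\K^N_{nk}$ be the expectation of its $n$-th tensor power. Let $\K^\infty_{nkm}$ be the corresponding measure for $k$ independent Gaussian entire functions on $\C^m$ with covariance $e^{z\cdot\bar w}$. Its density off the diagonals is $K^\infty_{nkm}$. With $U_N=\{|z|<R/\sqrtn\}$, put
\begin{equation}\label{params}
\begin{gathered}
a_\al=N^{-m/2}\sup_{U_N}\|S^N_\al\|,\qquad
\ep_N=\sum_\al\E\min\big(|a_\al\xi|^2,|a_\al\xi|^4\big),\\
\tau_N=|\E\xi^2|\;N^{-m}\sup_{x,y\in U_N}\Big\|\sum_\al S^N_\al(x)\otimes S^N_\al(y)\Big\|.
\end{gathered}
\end{equation}
We call a sequence of bases \emph{delocalized at $z^0$} if $\max_\al a_\al\to0$. This is equivalent to $\ep_N\to0$. The pseudo-covariance $\tau_N$ vanishes when $\E\xi^2=0$. The main result (Theorem \ref{main}) is the following.

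\bigskip
\begin{quote}{\it
For all $n$, $k$, $m$, every law $\xi$ as above, every orthonormal basis, and every test function $\phi$ supported in $\{\max_p|z^p|<r\}$, where $r<R$,
$$\big|(\K^N_{nk}-\K^\infty_{nkm},\phi)\big|\le C\|\phi\|_{C^{2n}}\Big(\frac1N+\tau_N+\ep_N\log^{2n}\Big(2+\frac1{\ep_N}\Big)\Big).$$
The support of $\phi$ may meet the diagonals.}
\end{quote}

\bigskip
For example, $\SU(m+1)$ polynomials with coefficients $\pm1$ have the universal correlations at a generic point of $\CP^m$, with error $O(N^{-1}+N^{-m/2}\log^{2n}N)$. On any $M$ of dimension at least $2$, with coefficients uniform on $\{\pm1,\pm i\}$, the error is $O(1/N)$ at every point for almost every sequence of bases (\S\ref{examples}). The condition on the bases is the right one (Theorem \ref{converse}):

\bigskip
\begin{quote}{\it
If $\E\xi^2=0$ and $\E|\xi|^4\ne2$, then $\K^N_{nk}\to\K^\infty_{nkm}$ weakly for all $n$ and $k$ if and only if the bases are delocalized at $z^0$.}
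\end{quote}

\bigskip
The closest earlier results are of two kinds. Bleher and Di \cite{BD} used the Kac--Rice formula to obtain scaling limits for non-Gaussian polynomials in the monomial basis, and their last section extends this to several variables. Their method needs a coefficient density with conditions on its characteristic function. Tao and Vu \cite{TV2} allowed discrete coefficients for the classical ensembles in one variable, assuming a moment of order greater than $2$ and obtaining an error $N^{-c}$ with a small $c>0$. Their replacement principle was developed further in \cite{DNV,NV}, again in one variable; see \cite{LMS} for convergence in law. In several variables, there are results on the global distribution of zeros of Bernoulli systems \cite{BC} and on the length of real nodal curves \cite{APP}. To our knowledge, no universality theorem for the correlations was known for discrete coefficients when $k\ge2$, even on $\CP^2$.

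In the Gaussian case, \cite{BSZ} gives $C^\infty$ convergence of densities off the diagonals. This has no analogue for discrete $\xi$, and we do not reprove it. The improvement of the Gaussian error from $N^{-1/2}$ to $N^{-1}$ comes from the known expansion of the Bergman kernel in normal coordinates \cite{LS}; it is recorded for Riemann surfaces in \cite{FY}.

The central limit theorem gives convergence in law of the scaled sections. The difficulty is that correlations are moments, so that rare systems with many zeros matter. For $k=1$, Jensen's formula controls the zeros. For $k\ge2$ there is no such bound, by the example of Cornalba and Shiffman \cite{CS}. Moreover, a discrete random section can vanish at a given point, or on a whole subvariety, with positive probability. We prove (Theorem \ref{tails}):

\bigskip
\begin{quote}{\it
For every law $\xi$ and every orthonormal basis, delocalized or not, the scaled volume of the zero set in $U_N$ has a stretched exponential tail, uniformly in $N$.}
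\end{quote}

\bigskip
The proof has two parts. First, the points at which a random section has a substantial chance of being extremely small can be covered by a few tiny balls (Lemma \ref{exceptional}). They therefore carry almost none of the area of any analytic curve, in particular of a curve cut out by the other sections. Second, if a holomorphic function is small only on a part of a curve with small area, then it has few zeros on the curve, however singular the curve may be (Lemma \ref{curve}). These facts also give a replacement principle in every codimension (Theorem \ref{replace}).

Several ideas are borrowed. The comparison of zeros through log-magnitudes, and the use of Talagrand's inequality for small ball estimates, follow Tao and Vu \cite{TV2,TV1}. Lemma \ref{exceptional} uses a packing argument of Vapnik--Chervonenkis type \cite{Ha}, in the way it is used for incidence bounds in \cite{FPSSZ}. Grouping zeros by components of a sublevel set is related to the coarse B\'ezout theorems of \cite{BPPSS}. Near the diagonals we use Kergin interpolation, as in \cite{GS,AL}; divided differences serve this purpose in one variable in \cite{NS}.

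We do not know whether the logarithm in the error term can be removed, or what the best exponent in the tail bound is.

\section{Notation}\label{notation}

We write $B_r$ for the open ball of radius $r$ about $0\in\C^m$, and normalize $dd^c$ so that $dd^c\log|a|=\de_0$ on $\C$. The letters $C,c$ denote positive constants. They may depend on $n$, on the radii in use, on $(M,L,h)$, on the coordinates and on the law of $\xi$. They never depend on $N$ or on the basis. For background on analytic cycles see \cite{De}.

\subsection{Sections and scaling}

We give $M$ the K\"ahler form $\om=\frac i2\Theta_h$, and $H^0(M,L^N)$ the inner product $\int_Mh^N(s,s')\,\om^m/m!$. The resulting norm is $|s|$, and the pointwise norm is $\|s(x)\|$. For $s=(s_1,\dots,s_k)$, let $|Z_s|$ be the $(2m-2k)$-dimensional volume measure on those components of the zero set that have dimension exactly $m-k$, counted with multiplicity. For a holomorphic map $F$ from an open subset of $\C^m$ to $\C^k$, we define $|Z_F|$ in the same way, using the Euclidean metric.

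Fix $z^0\in M$ and \emph{normal coordinates} centered there, meaning that $\om=\frac i2\sum dz_q\wedge d\bar z_q+O(|z|^2)$. There is a local frame $e_L$ with $-\log\|e_L\|^2=|z|^2+O(|z|^4)$. For $s=\tilde s\,e_L^{\otimes N}$ we put
$$f_s(z)=(\pi/N)^{m/2}\,\tilde s(z/\sqrtn),\qquad u_\al=f_{S^N_\al}.$$
On each fixed ball, $|f_s(z)|$ is comparable to $N^{-m/2}\|s(z/\sqrtn)\|$.

Let $Z^N$ be $N^{m-k}$ times the image of $|Z_s|$ under $z\mapsto\sqrtn z$. Let $g_1,\dots,g_k$ be independent copies of $g(z)=\sum_J\gamma_Jz^J/\sqrt{J!}$, where the $\gamma_J$ are independent standard complex Gaussians. We define
$$\K^N_{nk}=\E(Z^N)^{\otimes n},\qquad \K^\infty_{nkm}=\E|Z_{(g_1,\dots,g_k)}|^{\otimes n}.$$

For all large $b$, the bundle $L^b$ is globally generated and generates $3$-jets at $z^0$. We fix $b$ so that this holds for $b$ and all larger integers. We call normal coordinates \emph{rational} if $z_q=\sigma_q/\sigma_0$, where $\sigma_0,\dots,\sigma_m\in H^0(M,L^b)$ and $\sigma_0(z^0)\ne0$. By prescribing the $3$-jets of the $\sigma_q$, we see that any normal coordinates agree with rational ones up to $O(|z|^4)$.

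\subsection{Bergman kernels}

We use two known facts about the Bergman kernel $\Pi_N$ of $H^0(M,L^N)$. Locally uniformly on $\C^m\times\C^m$,
\begin{equation}\label{near}
\sum_\al u_\al(z)\overline{u_\al(w)}=e^{z\cdot\bar w}+O(1/N)
\end{equation}
(\cite{BBS}, \cite[Theorem 2.3]{LS}; another choice of normal coordinates and frame changes only the error term and the axes). On all of $M\times M$,
\begin{equation}\label{far}
\|\Pi_N(x,y)\|\le CN^me^{-c\sqrtn\dist(x,y)}
\end{equation}
(see \cite{MM}).

By \eqref{near} and the sub-mean value inequality,
\begin{equation}\label{sum}
\sum_\al\sup_{B_R}|u_\al|^2\le C,\qquad c\le\sum_\al a_\al^2\le C.
\end{equation}
Since $\dim H^0(M,L^N)\le CN^m$, it follows that, with $a=\max_\al a_\al$,
\begin{equation}\label{epbounds}
c\,(N^{-m}+a^4)\le\ep_N\le C\,\E\big(|\xi|^2\min(1,a^2|\xi|^2)\big).
\end{equation}
Thus $\ep_N\to0$ if and only if $a\to0$. By Vitali's theorem, this condition does not depend on $R$, and neither does the condition $\tau_N\to0$.

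\subsection{Slices}

A \emph{$j$-slice} is an affine subspace of $\C^m$ obtained by fixing $m-j$ of the coordinates. Let $dH$ be Lebesgue measure in the fixed values, summed over the choices of coordinates. The $j$-slices meeting a given ball have finite measure.

For $F=(f_1,\dots,f_j)$ and a $j$-slice $H$, let $Z_{F|H}$ be the sum of the point masses at the isolated zeros of $F|_H$, with multiplicity. Isolated zeros persist under perturbation, so the mass of an open set is lower semicontinuous in $(F,H)$, and hence measurable. We have
\begin{equation}\label{slice}
|Z_F|=\int Z_{F|H}\,dH.
\end{equation}
Indeed, by Wirtinger's formula the volume form of a complex submanifold of dimension $m-j$ is the sum of the pull-backs of the volume forms of the coordinate $(m-j)$-planes. Almost every $H$ meets the $(m-j)$-dimensional components only transversally, at smooth points of the zero set. At such a point the multiplicity of $F|_H$ is that of the component. A point on a component of larger dimension is never an isolated zero of $F|_H$. Formula \eqref{slice} also holds with a slice in place of $\C^m$.

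We shall use Lelong's monotonicity theorem. For an effective cycle $V$ of pure dimension $d$, the ratio $\rho^{-2d}\vol(V\cap B(x,\rho))$ is nondecreasing in $\rho$, and it is at least $\pi^d/d!$ when $x\in V$.

\section{Correlation measures of random holomorphic maps}\label{general}

The results of this section concern a general class of random maps, and involve no line bundle.

\begin{defin}
Let $A\ge2$ and $1\le D\le\infty$. A tuple $F=(f_1,\dots,f_k)$, $k\le m$, of independent random holomorphic functions on $B_R$ is \emph{$(A,D)$-regular} if the following hold.
\begin{enumerate}
\item[(i)] $\E\sup_{B_R}|f_j|^2\le A$ for each $j$.
\item[(ii)] For each $j$, each integer $\ell\le D$, each $\rho\in(0,1]$, and all $z^1,\dots,z^\ell\in B_R$ at mutual distances at least $\rho$,
$$\Prob\Big(\max_p|f_j(z^p)|\le(\rho/A\ell)^\ell\Big)\le Ae^{-\ell/A}.$$
\item[(iii)] Any $j$ of the functions have at most $AD^m$ isolated common zeros, with multiplicity, on any $j$-slice.
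\end{enumerate}
\end{defin}

Subtuples and permutations of regular tuples are regular. In this section, constants depend only on $m$, $n$, $A$ and the radii. In particular they do not depend on $D$.

\subsection{Small values}

Condition (ii) gives little information about a single point. We show that, nevertheless, a single-point estimate holds outside a very thin set.

\begin{lem}\label{exceptional}
Let $f$ satisfy {\rm(i)} and {\rm(ii)}, and let $r<R$. For each integer $\ell$ with $C\le\ell\le D$, the set
$$\mathcal B=\Big\{z\in B_r:\ \Prob\big(|f(z)|\le e^{-(m+2)\ell^2}\big)>3e^{-\ell/2A}\Big\}$$
is covered by $\ell e^{2m\ell}$ balls of radius $e^{-(m+1)\ell}$ centered in $B_r$.
\end{lem}

\begin{proof}
Put $\eta=e^{-(m+2)\ell^2}$, $\rho=e^{-(m+1)\ell}$ and $\theta=e^{-\ell/2A}$. For large $\ell$ we have $3\eta\le(\rho/A\ell)^\ell$ and $Ae^{-\ell/A}<\theta$. The event $\mathcal G=\{\sup_{B_R}|f|\le e^\ell\}$ fails with probability at most $Ae^{-2\ell}\le\theta$. By the Cauchy estimates, there is a deterministic $d\le C\ell^2$ such that, on $\mathcal G$, the Taylor polynomial $Q$ of $f$ of degree $d$ satisfies $|f-Q|\le\eta$ on $B_r$. Let
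$$E_z=\mathcal G\cap\{|Q(z)|\le2\eta\}.$$
Then $|f(z)|\le3\eta$ on $E_z$, and $\Prob(E_z)\ge2\theta$ for $z\in\mathcal B$.

\begin{claim}
If $x^1,\dots,x^K\in B_r$ satisfy $\Prob(E_{x^i}\triangle E_{x^{i'}})>\theta/\ell$ for $i\ne i'$, then $K\le e^{2m\ell}$.
\end{claim}

We may assume $K\ge2$. Take $J=\lceil2\ell\theta^{-1}\log K\rceil$ independent copies of $f$. Since $\binom K2(1-\theta/\ell)^J<1$, there is an outcome in which, for each pair $i\ne i'$, some copy lies in exactly one of $E_{x^i}$, $E_{x^{i'}}$. For this outcome, the $J$ real polynomials $|Q_1|^2-4\eta^2,\dots,|Q_J|^2-4\eta^2$ have distinct sign vectors at the $K$ points. By \cite{Wa,PR}, $J$ polynomials of degree at most $2d$ on $\R^{2m}$ have at most $(CdJ)^{2m}$ sign vectors. Hence $K\le(Cd\ell\theta^{-1}\log K)^{2m}$, and so
$$K\le C(d\ell/\theta)^{4m}\le C\ell^{12m}e^{2m\ell/A}\le e^{2m\ell}$$
for large $\ell$. This proves the claim.

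Choose a maximal such family in $\mathcal B$. Then $\mathcal B$ is the union of the sets $\mathcal B_i=\{z\in\mathcal B:\Prob(E_z\triangle E_{x^i})\le\theta/\ell\}$. If some $\mathcal B_i$ contained $\ell$ points $z^p$ at mutual distances at least $\rho$, we would have
$$\Prob\Big(\max_p|f(z^p)|\le3\eta\Big)\ge\Prob\Big(\bigcap_pE_{z^p}\Big)\ge\Prob(E_{x^i})-\ell\cdot\frac\theta\ell\ge\theta,$$
contrary to (ii). Thus each $\mathcal B_i$ is covered by fewer than $\ell$ balls of radius $\rho$ centered in $\mathcal B_i$.
\end{proof}

\begin{cor}\label{smallarea}
Let $f$ satisfy {\rm(i)} and {\rm(ii)}, let $r<r'\le R$, and let $\Ga$ be a fixed effective analytic $1$-cycle in $B_{r'}$. For $1\le T\le D^2$,
$$\E\area\big(\Ga\cap B_r\cap\{|f|\le e^{-T}\}\big)\le Ce^{-c\sqrt T}\area(\Ga).$$
\end{cor}

\begin{proof}
We may assume that $T$ is large. Apply Lemma \ref{exceptional} with $\ell=\lfloor\sqrt{T/(m+2)}\rfloor$. By monotonicity, the balls covering $\mathcal B$ contain area at most $C\ell e^{2m\ell}e^{-2(m+1)\ell}\area(\Ga)$. By Fubini's theorem, the rest of $\Ga$ contributes at most $3e^{-\ell/2A}\area(\Ga)$.
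\end{proof}

\subsection{Zeros on a curve}

The next lemma is deterministic. Given an effective $1$-cycle $\Ga$, let $\iota:\widetilde\Ga\to\C^m$ be its normalization, with each component repeated according to its multiplicity. We write $f$ also for $f\circ\iota$.

\begin{lem}\label{curve}
Let $r<r'$ and $T,\La\ge1$. Let $\Ga$ be an effective analytic $1$-cycle in $B_{r'}$ of area at most $\La$, and let $f$ be holomorphic on $B_{r'}$ with $|f|\le e^T$. Put $\de=\area(\Ga\cap\{|f|\le e^{-T}\})$. If $\La\de\le c$, then $f$ vanishes identically on no component of $\Ga$ meeting $B_r$. Moreover, as measures on $B_r$,
$$\iota_*dd^c\log|f|=\sum_i\de_{x_i},\qquad \iota_*dd^c\max(\log|f|,-2T)=\sum_i\mu_i.$$
Here there are at most $CT\La$ indices $i$, and $\mu_i$ is a probability measure supported within distance $C\sqrt{\La\de}$ of the point $x_i\in B_{r'}$. The constants depend only on $r$ and $r'$.
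\end{lem}

\begin{proof}
Fix $r<r_1<r_2<r'$. Lengths, areas and gradients on $\widetilde\Ga$ refer to the pull-back of the Euclidean metric. The function $v=\max(\log|f|,-3T)+3T$ is subharmonic and locally Lipschitz, and $0\le v\le4T$. Let $\chi$ be a cutoff function on $B_{r'}$ equal to $1$ on $B_{r_2}$. Integration by parts in $\int\chi^2v\Delta v\ge0$ gives
\begin{equation}\label{energy}
\int_{|\iota|<r_2}|\nabla v|^2\le4\int v^2|\nabla\chi|^2\le CT^2\La.
\end{equation}
By the coarea formula and the Cauchy--Schwarz inequality,
$$\int_T^{2T}\operatorname{length}\{|\iota|<r_2,\ |f|=e^{-t}\}\,dt\le CT\sqrt{\La\de}.$$
Choose $t\in(T,2T)$ for which this length is at most $C\sqrt{\La\de}$. By the coarea formula for $|\iota|$, there is $\varrho\in(r_1,r_2)$ such that $\{|\iota|=\varrho,\ |f|\le e^{-T}\}$ has length at most $C\de\le C\sqrt{\La\de}$. Thus the relatively compact open set
$$\Omega=\{|\iota|<\varrho,\ |f|<e^{-t}\}\subset\widetilde\Ga$$
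has boundary of length at most $\epsilon:=C\sqrt{\La\de}$.

Let $W$ be a component of $\Omega$, and let $\la$ be a complex linear form on $\C^m$ of norm $1$. By the open mapping theorem, $\la\iota(W)$ is either a point or a bounded domain whose boundary lies in $\la\iota(\partial W)$. A vertical line that meets a bounded domain meets its boundary. So the interval $\Re\la\iota(W)$ has length at most $\epsilon$. As $\la$ is arbitrary, $\iota(W)$ has diameter at most $\epsilon$.

Choose $c$ so that $\epsilon<r_1-r$, and consider the components $W$ for which $\iota(W)$ meets $B_r$. Their closures miss $\{|\iota|=\varrho\}$, so $|f|=e^{-t}$ on $\partial W$. This boundary is nonempty, because $\widetilde\Ga$ has no compact component. Hence $f$ maps $W$ properly onto the disc of radius $e^{-t}$, with some degree $d_W\ge1$. In particular $f\not\equiv0$ on $W$, which gives the first assertion. By conformal invariance,
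$$\int_W|\nabla v|^2=2\pi d_W(3T-t)\ge2\pi Td_W,$$
so $\sum d_W\le CT\La$ by \eqref{energy}.

The measure $dd^c\max(\log|f|,-2T)$ is the average of the divisors of $f-a$ over $|a|=e^{-2T}$. Like $dd^c\log|f|$, it therefore has mass $d_W$ on $W$. Over $B_r$, both measures are carried by these components $W$. For each $W$, take the $x_i$ to be the images of the $d_W$ zeros of $f$ in $W$, and each corresponding $\mu_i$ to be the image of $d_W^{-1}dd^c\max(\log|f|,-2T)|_W$.
\end{proof}

\subsection{Moments}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{theo}\label{moments}
Let $F=(f_1,\dots,f_k)$ be $(A,D)$-regular, and let $r<R$.
\begin{enumerate}
\item[(a)] For every $k$-slice $H$ and every $p\ge1$, we have $\|Z_{F|H}(B_r)\|_p\le Cp^{k(m+1)}$. The same bound holds for $|Z_F|(B_r)$.
\item[(b)] For every slice $H$ of dimension $e\ge k$, the zero set of $F$ in $H\cap B_r$ has dimension greater than $e-k$ with probability at most $Ce^{-cD}$.
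\end{enumerate}
\end{theo}

\begin{proof}
Both statements are trivial for $k=0$, and we use induction on $k$, for all $r<R$ at once. Fix $r<r'<r''<R$, and let $F'=(f_1,\dots,f_{k-1})$.

(a) Let $\Ga$ be the one-dimensional part of the zero cycle of $F'|_H$, and let $\La=1+\area(\Ga\cap B_{r''})$. By \eqref{slice} in $H$, Minkowski's inequality and the induction hypothesis,
\begin{equation}\label{Lambda}
\|\La\|_p\le Cp^{(k-1)(m+1)}.
\end{equation}
Near an isolated zero of $F|_H$, the zero set of $F'|_H$ is one-dimensional, and the multiplicity of the zero is the intersection number of $\Ga$ with the divisor of $f_k$. Thus $\mathcal N=Z_{F|H}(B_r)$ is at most the number of isolated zeros of $f_k$ on $\widetilde\Ga$ over $B_r$.

Let $1\le T\le D^2$ and $\de=\area(\Ga\cap B_{r'}\cap\{|f_k|\le e^{-T}\})$. Since $f_k$ is independent of $F'$, Corollary \ref{smallarea} gives $\E(\de\mid F')\le Ce^{-c\sqrt T}\La$. By Lemma \ref{curve}, (i) and Markov's inequality,
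$$\Prob(\mathcal N>CT\La)\le Ae^{-2T}+C\,\E(\La\de)\le Ce^{-c\sqrt T}.$$
For $T>D^2$ this probability is at most $Ce^{-cD}$, and by (iii) it vanishes once $T>CD^m$. Hence it is at most $C\exp(-cT^{1/(m+1)})$ for all $T\ge1$. It follows that $\|\mathcal N/\La\|_{2p}\le Cp^{m+1}$. H\"older's inequality and \eqref{Lambda} now give the bound for $\mathcal N$, and \eqref{slice} gives the bound for $|Z_F|$.

(b) Outside an event of probability $Ce^{-cD}$, the zero set $V$ of $F'$ in $H\cap B_{r'}$ is empty or has pure dimension $e-k+1\ge1$. By monotonicity, at most $C\vol(V)$ of its components meet $B_r$. By (a) and \eqref{slice}, this quantity has bounded expectation. Each component contains infinitely many points. So by (ii), conditionally on $F'$, the function $f_k$ vanishes identically on a given component with probability at most $Ae^{-\ell/A}$, for every integer $\ell\le D$. If it vanishes on none of them, the zero set of $F$ in $H\cap B_r$ has dimension at most $e-k$.
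\end{proof}

\subsection{A replacement principle}

Let $\log_T(a)=\max(-2T,\min(\log|a|,2T))$ for $a\in\C$. For random holomorphic functions $f,\hat f$ on $B_R$, put
$$\Delta_T(f,\hat f)=\sup_{z^1,\dots,z^n\in B_r}\Big|\E\prod_{p=1}^n\log_Tf(z^p)-\E\prod_{p=1}^n\log_T\hat f(z^p)\Big|.$$
By continuity, it is enough to take the supremum over distinct points.

\begin{theo}\label{replace}
Let $F=(F',f)$ and $\hat F=(F',\hat f)$ be $(A,D)$-regular $k$-tuples, and let $r<R$. For $1\le T\le D^2$ and $\phi\in C^{2n}_c(B_r^n)$,
$$\big|\E(|Z_F|^{\otimes n},\phi)-\E(|Z_{\hat F}|^{\otimes n},\phi)\big|\le C\|\phi\|_{C^{2n}}\big(\Delta_T(f,\hat f)+e^{-c\sqrt T}\big).$$
\end{theo}

\begin{proof}
Assume $\|\phi\|_{C^{2n}}\le1$. By \eqref{slice}, it suffices to compare the expectations of
$$X=(Z_{F|H_1}\otimes\cdots\otimes Z_{F|H_n},\phi)$$
and of its analogue $\hat X$, uniformly in the $k$-slices $H_1,\dots,H_n$. Let $\Ga_p$ be the one-dimensional part of the zero cycle of $F'|_{H_p}$. Fix $r<r'<r''<R$, and put
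$$\La=1+\sum_p\area(\Ga_p\cap B_{r''}),\qquad \de=\sum_p\area(\Ga_p\cap B_{r'}\cap\{|f|\le e^{-T}\}).$$
As before, all moments of $\La$ are bounded, and $\E(\de\mid F')\le Ce^{-c\sqrt T}\La$. Define
$$Y=\int_{\Ga_1\times\cdots\times\Ga_n}\prod_p\log_Tf(z^p)\;dd^c_{z^1}\cdots dd^c_{z^n}\phi,$$
and define $\hat Y$ in the same way from $\hat f$. The measure of integration depends only on $F'$, and its total variation is at most $C\La^n$. So by independence and Fubini's theorem,
$$|\E Y-\E\hat Y|\le C\Delta_T(f,\hat f).$$
It remains to prove that $\E|X-Y|\le Ce^{-c\sqrt T}$; the same argument applies to $\hat X-\hat Y$.

Let $\mathcal G$ be the event that $\sup_{B_R}|f|\le e^T$, that $\La\de\le c$, and that the zero set of $F'$ in each $H_p\cap B_r$ has dimension at most $1$. By (i), Markov's inequality and Theorem \ref{moments}(b), we have $\Prob(\mathcal G^c)\le Ce^{-c\sqrt T}$. Since $\|X\|_2+\|Y\|_2\le CT^n$, the contribution of $\mathcal G^c$ is at most $CT^ne^{-c\sqrt T}$.

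On $\mathcal G$, Lemma \ref{curve} applies to each $\Ga_p$. The first measure in that lemma is $Z_{F|H_p}$, so $X$ is the pairing of $\phi$ with the product of the first measures. Also $\log_Tf=\max(\log|f|,-2T)$ on $\mathcal G$. So, after integration by parts, $Y$ is the pairing of $\phi$ with the product of the second measures. As $\phi$ is Lipschitz,
$$|X-Y|\le C(T\La)^n\sqrt{\La\de}\qquad\text{on }\mathcal G.$$
The right side has expectation at most $CT^ne^{-c\sqrt T}$. The factor $T^n$ is absorbed by decreasing $c$.
\end{proof}

\section{Universality and scaling}

We now return to the sections \eqref{sections}. We first check that their scalings are regular. We then estimate $\Delta_T$, and combine the two with Theorem \ref{replace}.

\subsection{Regularity of the scaled sections}

\begin{lem}\label{regular}
Fix rational normal coordinates and $R>0$. There is $A$ such that the following hold for all large $N$ and every orthonormal basis.
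\begin{enumerate}
\item[(a)] If $s_1,\dots,s_k$ are independent, and each has i.i.d.\ coefficients that are either copies of $\xi$ or standard complex Gaussians, then $(f_{s_1},\dots,f_{s_k})$ is $(A,N/2b)$-regular.
\item[(b)] A $k$-tuple of independent functions, each of which is a copy of $g$ or of $f_s$ with standard complex Gaussian coefficients, is $(A,\infty)$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (i) follows from \eqref{near} and the sub-mean value inequality. For the Gaussian functions, $\Prob(|f(z^1)|\le y)\le2y^2$, which gives (ii) for all $\ell$. Condition (iii) is vacuous when $D=\infty$. This proves (b).

For $w\in\C$, put $\la_{q,w}=\sqrtn\sigma_q-w\sigma_0\in H^0(M,L^b)$. In the scaled coordinates, its divisor is $\{z_q=w\}$. The isolated zeros in (iii) are therefore isolated common zeros of $j$ sections of $L^N$ and $m-j$ sections of $L^b$. Both bundles are globally generated. Perturbing to generic sections, we see that there are at most $N^jb^{m-j}c_1(L)^m$ such zeros. This proves (iii) in (a).

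It remains to prove (ii) for $s=\sum\xi_\al S^N_\al$ and $\ell\le N/2b$. We first construct interpolating sections. Let $N'=N-b(\ell-1)\ge N/2$, and let $\Psi\in H^0(M,L^{N'})$ be $N^{-m}\Pi_{N'}(\cdot,z^0)$, contracted with a unit vector at $z^0$. By \eqref{near} and \eqref{far}, $\|\Psi\|\ge c$ on $U_N$ and $\|\Psi\|\le Ce^{-cy}$ on $M$, where $y=\sqrtn\dist(\cdot,z^0)$.

Fix $p$. For each $p'\ne p$ choose $q=q(p')$ with $|z^p_q-z^{p'}_q|\ge\rho/\sqrt m$, and put
$$t=\Psi\prod_{p'\ne p}\la_{q(p'),\,z^{p'}_{q(p')}}\in H^0(M,L^N).$$
Then $f_t(z^{p'})=0$ for $p'\ne p$, and $|f_t(z^p)|\ge N^{-m/2}(c\rho)^\ell$. Each factor in the product has norm at most $C(1+y)$ on $M$. Therefore
$$|t|^2\le C^\ell\sup_{y\ge0}\big[(1+y)^{2\ell}e^{-cy}\big]\int_Me^{-cy}\,\om^m\le(C\ell)^{2\ell}N^{-m}.$$
After normalizing, we have sections $t_p$ with $f_{t_p}(z^{p'})=\de_{pp'}$ and $|t_p|\le(C\ell/\rho)^\ell$.

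Let $\mathcal P$ be the orthogonal projection whose kernel consists of the sections vanishing at the $\ell$ points. It has rank $\ell$, and $\mathcal Ps=\sum_pf_s(z^p)\mathcal Pt_p$. If $A$ is large, the event in (ii) thus implies $|\mathcal Ps|\le\ell(C/A)^\ell\le1$. So it suffices to show that
\begin{equation}\label{smallball}
\Prob(|\mathcal Ps|\le1)\le Ce^{-c\ell}.
\end{equation}

Let $s'$ be an independent copy of $s$, and write $s-s'=\sum\eta_\al S^N_\al$. The square of the left side of \eqref{smallball} is at most $\Prob(|\mathcal P(s-s')|\le2)$. Since $\xi$ is not constant, there is $\kappa>0$ such that each $\al$ belongs to $\mathcal A=\{\al:\kappa\le|\eta_\al|\le1/\kappa\}$ with probability at least $\kappa$. The numbers $p_\al=|\mathcal PS^N_\al|^2$ lie in $[0,1]$ and have sum $\ell$. Hence $\E\exp(-\sum_{\mathcal A}p_\al)\le e^{-\kappa\ell/2}$, and so $\sum_{\mathcal A}p_\al\ge\kappa\ell/4$ except with probability $e^{-\kappa\ell/4}$.

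By symmetry we may multiply the $\eta_\al$, $\al\in\mathcal A$, by independent random signs. Condition on an $\eta$ with $\sum_{\mathcal A}p_\al\ge\kappa\ell/4$. Then $Y=|\mathcal P(s-s')|$ is a convex $\kappa^{-1}$-Lipschitz function of the signs, and $\E Y^2\ge\kappa^3\ell/4$. By Talagrand's inequality \cite{Ta}, such a function differs from its median by more than $y$ with probability at most $4e^{-\kappa^2y^2/16}$. So the median is at least $c\sqrt\ell-C$, and $\Prob(Y\le2)\le Ce^{-c\ell}$. This proves \eqref{smallball}.
\end{proof}

\begin{theo}\label{tails}
Let $\E\xi=0$ and $\E|\xi|^2=1$, and let $R>0$. For all large $N$, every orthonormal basis and all $y>0$,
$$\Prob\big(N^{m-k}|Z_s|(U_N)>y\big)\le C\exp\big(-cy^{1/(k(m+1))}\big).$$
The zero set has a component of dimension greater than $m-k$ meeting $U_N$ with probability at most $Ce^{-cN}$.
\end{theo}

\begin{proof}
Pass to rational coordinates and a larger ball, on which the scaled K\"ahler metric is comparable to the Euclidean one. Apply Lemma \ref{regular} and Theorem \ref{moments}. The tail bound follows from Markov's inequality, with $p$ a small multiple of $y^{1/(k(m+1))}$.
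\end{proof}

\subsection{Comparison of log-magnitudes}

The covariance matrix of the values at $n$ points degenerates near the diagonals. The following normalization removes this difficulty. For distinct $z^1,\dots,z^n$, let $G=(e^{z^p\cdot\bar z^{p'}})$, which is positive definite, and put
$$\mathcal Lu=G^{-1/2}\big(u(z^1),\dots,u(z^n)\big)^t\in\C^n.$$
Then $\mathcal Lg$ is a standard complex Gaussian vector.

\begin{lem}\label{kergin}
If $r<R$ and $z^1,\dots,z^n\in B_r$ are distinct, then $|\mathcal Lu|\le C\sup_{B_R}|u|$ for all holomorphic $u$ on $B_R$. The constant does not depend on the points.
\end{lem}

\begin{proof}
The function $e^{z\cdot\bar w}$ is the reproducing kernel of the space of entire functions in $L^2(\C^m,\pi^{-m}e^{-|z|^2})$. Hence $|\mathcal Lu|$ is the least norm in this space of a function that agrees with $u$ at the $z^p$. One such function is the Kergin interpolant \cite{Ke,Mi},
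$$\sum_{p=0}^{n-1}\int_{\Sigma_p}D^pu(t_0z^1+\cdots+t_pz^{p+1})\,(z-z^1,\dots,z-z^p)\,dt,$$
where $\Sigma_p$ is the standard $p$-simplex. It is a holomorphic polynomial of degree less than $n$. By the Cauchy estimates, its coefficients are bounded by $C\sup_{B_R}|u|$.
\end{proof}

\begin{lem}\label{clt}
Let $r<R$, and let $f=\sum\xi_\al u_\al$. If $\ep_N+\tau_N+1/N\le c$, $T\ge1$ and $e^{-4T}\le\ep_N$, then
$$\Delta_T(f,g)\le C\big(T^n\ep_N+\tau_N+1/N\big).$$
If $\xi$ is standard complex Gaussian, then $\Delta_T(f,g)\le C/N$ for all $T\ge1$ and all large $N$.
\end{lem}

\begin{proof}
Write $\ep=\ep_N$. Fix distinct points $z^p\in B_r$, and let $X=\mathcal Lf=\sum X_\al$, where $X_\al=\xi_\al\mathcal Lu_\al$. Then $f(z^p)=\la_p(X)$, where the linear form $\la_p$ is the $p$-th row of $G^{1/2}$. Its norm is $e^{|z^p|^2/2}\in[1,C]$. We must compare the expectations of
$$\Phi(x)=\prod_p\log_T\la_p(x)$$
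at $X$ and at $\mathcal Lg$.

Apply Lemma \ref{kergin} in each variable to the error term in \eqref{near} and to $\E f(z)f(w)$. This gives $\E XX^*=I+O(1/N)$ and $\E XX^t=O(\tau_N)$. So the covariance $V$ of $X$, as a vector in $\R^{2n}$, is $\frac12I+O(\tau_N+1/N)$. Let $X'$ be the centered Gaussian vector with covariance $V$. With respect to the law of $\mathcal Lg$, its density differs from $1$ by $O(\tau_N+1/N)$ in $L^2$. Also $\|\Phi(\mathcal Lg)\|_2\le C$, because $|\log_Ta|\le|\log|a||$. Hence
$$|\E\Phi(X')-\E\Phi(\mathcal Lg)|\le C(\tau_N+1/N).$$
This proves the Gaussian case. It remains to show that $|\E\Phi(X)-\E\Phi(X')|\le CT^n\ep$.

\begin{claim}
For $t\in\R^{2n}$ with $|t|\le c\ep^{-1/2}$,
\begin{equation}\label{char}
|\E e^{it\cdot X}|\le e^{-c|t|^2}+C\ep,\qquad |\E\cos(t\cdot X)-\E\cos(t\cdot X')|\le C\ep.
\end{equation}
\end{claim}

By Lemma \ref{kergin}, $\sum\E\min(|X_\al|^2,|X_\al|^4)\le C\ep$. Let $Y_\al$ be $X_\al1_{\{|X_\al|\le1\}}$ minus its mean, and let $S=\sum Y_\al$. Outside an event of probability $C\ep$, we have $X=S+x_0$ for a constant $x_0$ with $|x_0|\le C\ep$. The covariance of $S$ is $V'=V+O(\ep)$, and $\sum\E|Y_\al|^4\le C\ep$.

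Put $y_\al=t\cdot Y_\al$. Symmetrization and the bound $\cos y\le1-y^2/2+y^4/24$ give $|\E e^{iy_\al}|^2\le1-\E y_\al^2+\frac13\E y_\al^4$. Hence
$$|\E e^{it\cdot S}|^2\le\exp(-V't\cdot t+C\ep|t|^4)\le e^{-c|t|^2}\qquad(|t|\le c\ep^{-1/2}).$$
This proves the first inequality. It also proves the second when $|t|\ge c\ep^{-1/4}$, since both terms are then $O(\ep)$. For smaller $t$, we expand each $\log\E e^{iy_\al}$ and obtain
$$\E e^{it\cdot S}=\exp\big(-\tfrac12V't\cdot t+i\vartheta+O(\ep|t|^4)\big),\qquad\vartheta=-\tfrac16\sum\E y_\al^3.$$
By the Cauchy--Schwarz inequality, $\vartheta^2\le C\ep|t|^6$. So the real part is $e^{-V't\cdot t/2}\big(1+O(\ep|t|^4+\ep|t|^6)\big)$. The Gaussian factor absorbs the powers of $|t|$. For the same reason, restoring $x_0$ and replacing $V'$ by $V$ cost $O(\ep)$. This proves the claim.

\medskip
Let $\beta=C_0\ep^{1/2}$, with $C_0$ a large constant. We have $e^{-2T}\le\beta\le1$. By Esseen's inequality \cite{Es}, a random vector $W\in\R^2$ lies in a given disc of radius $\beta$ with probability at most $C\beta^2\int_{|t|\le1/\beta}|\E e^{it\cdot W}|\,dt$. Using \eqref{char} and covering larger discs by discs of radius $\beta$, we get
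\begin{equation}\label{conc}
\Prob(|\la_p(X)|\le y)\le Cy^2\qquad(y\ge\beta).
\end{equation}
The same bound holds for $X'$.

Fix a radial Schwartz probability density $\chi$ on $\C$ whose Fourier transform is supported in the unit disc. Put $\chi_\beta=\beta^{-2}\chi(\cdot/\beta)$ and $l=\log_T*\chi_\beta$. Then $|l|\le2T$, and
\begin{equation}\label{smooth}
|l(a)-\log_Ta|\le CT(1+|a|/\beta)^{-3}+C\beta^2.
\end{equation}
This is clear for $|a|\le2\beta$. For $|a|>2\beta$, write
$$\log_Ta=\log\max(|a|,e^{-2T})-\log\max(|a|,e^{2T})+2T.$$
The second term is $e^{-2T}$-Lipschitz, so smoothing changes it by $O(\beta^2)$. The mean of the first term over the circle of radius $\varrho$ about $a$ equals $\log|a|$ if $\varrho\le|a|/2$. For every $\varrho$, this mean lies between $\log|a|$ and $\log(2|a|+\varrho)$. The rapid decay of $\chi$ now gives \eqref{smooth}.

Let $\Phi_\beta(x)=\prod_pl(\la_p(x))$. By \eqref{conc}, \eqref{smooth} and a sum over dyadic annuli,
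\begin{equation}\label{smootherror}
\E|\Phi-\Phi_\beta|(X)+\E|\Phi-\Phi_\beta|(X')\le CT^n\beta^2.
\end{equation}

Finally, the radial function $2T-\log_T$ has compact support and $L^1$ norm at most $Ce^{4T}$. Its Laplacian is a measure of total variation $4\pi$. So its Fourier transform is bounded by $C\min(e^{4T},|t|^{-2})$, and the integral of this bound over $|t|\le1/\beta\le e^{2T}$ is at most $CT$. Thus $l$ is the Fourier transform of a real even measure of total variation at most $CT$, supported in $|t|\le1/\beta$. Taking products,
$$\Phi_\beta(x)=\int\cos(t\cdot x)\,d\varpi(t),$$
where $\varpi$ has total variation at most $CT^n$ and is supported in $|t|\le C/\beta$. For large $C_0$, this ball lies in the range of \eqref{char}. Hence $|\E\Phi_\beta(X)-\E\Phi_\beta(X')|\le CT^n\ep$. Together with \eqref{smootherror}, this completes the proof.
\end{proof}

\subsection{Universality of the scaling limit}

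\begin{theo}\label{main}
Let $(L,h)$ be a positive Hermitian holomorphic line bundle on a compact complex manifold $M$ of dimension $m$, and fix normal coordinates at $z^0\in M$. Let $1\le k\le m$, $n\ge1$ and $0<r<R$. Let $\xi$ be a complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$. There are $C$ and $N_0$ such that, for all $N\ge N_0$, every orthonormal basis of $H^0(M,L^N)$ and every $\phi\in C^{2n}_c(B_r^n)$,
$$\big|(\K^N_{nk}-\K^\infty_{nkm},\phi)\big|\le C\|\phi\|_{C^{2n}}\Big(\frac1N+\tau_N+\ep_N\log^{2n}\Big(2+\frac1{\ep_N}\Big)\Big),$$
where $\ep_N$ and $\tau_N$ are given by \eqref{params}. If $\xi$ is standard complex Gaussian, the bound is $C\|\phi\|_{C^{2n}}/N$.

In particular, if the bases are delocalized at $z^0$ and $\tau_N\to0$, then $\K^N_{nk}\to\K^\infty_{nkm}$ weakly on $(\C^m)^n$ for all $n$ and $k$.
\end{theo}

\begin{proof}
By Theorems \ref{tails} and \ref{moments}, both measures have bounded mass on bounded sets. So we may assume that $\ep_N+\tau_N+1/N\le c$. Passing to rational coordinates moves the points of a fixed scaled ball by $O(N^{-3/2})$. If we also decrease $R$ slightly, it does not increase $\ep_N$ or $\tau_N$. Replacing the scaled K\"ahler metric by the Euclidean one multiplies volumes by $1+O(1/N)$. We may therefore assume that the coordinates are rational, and replace $Z^N$ by $|Z_F|$, where $F=(f_{s_1},\dots,f_{s_k})$.

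Let $\hat F=(\hat f_1,\dots,\hat f_k)$ be an independent tuple of scaled sections of $L^N$ with standard complex Gaussian coefficients. Put $T=C_1\log^2(2+1/\ep_N)$, with $C_1$ so large that $e^{-c\sqrt T}\le\ep_N$ in Theorem \ref{replace}, and $e^{-4T}\le\ep_N$. By \eqref{epbounds}, $T\le C\log^2N\le(N/2b)^2$ for large $N$.

Replace the entries of $F$ by those of $\hat F$, one at a time. All the intermediate tuples are $(A,N/2b)$-regular by Lemma \ref{regular}(a). By Lemma \ref{clt},
$$\Delta_T(f_{s_j},\hat f_j)\le\Delta_T(f_{s_j},g)+\Delta_T(\hat f_j,g)\le C(T^n\ep_N+\tau_N+1/N).$$
By Theorem \ref{replace}, each of the $k$ steps changes the pairing with $\phi$ by at most the asserted error. For standard complex Gaussian $\xi$, these steps are not needed.

Next replace the entries of $\hat F$ by $g_1,\dots,g_k$, one at a time. These tuples are $(A,\infty)$-regular, so we may let $T\to\infty$ in Theorem \ref{replace}. By Lemma \ref{clt}, each step costs at most $C\|\phi\|_{C^{2n}}/N$.

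The last assertion follows from \eqref{epbounds} and the bound on the masses.
\end{proof}

\begin{rem}
For Gaussian $\xi$, the density of $\K^N_{nk}$ off the diagonals is $1+O(1/N)$ times the scaled correlation function $N^{-nk}K^N_{nk}(z/\sqrtn)$ of \cite{BSZ}. So $\K^\infty_{nkm}$ has density $K^\infty_{nkm}$ there, and the explicit formulas of \cite[\S4]{BSZ} describe the limit for non-Gaussian coefficients as well. When $k=m$, the factorial moment measures are finite linear combinations of diagonal images of the $\K^N_{n'm}$ with $n'\le n$. Hence they satisfy the same estimate.
\end{rem}

\section{Examples and the role of the basis}\label{examples}

Since $\sum a_\al^2\le C$, we have $\ep_N\le C\max_\al a_\al^2$ whenever $\E|\xi|^4<\infty$. Below, the \emph{error} is the left side of the estimate in Theorem \ref{main}, for a fixed $\phi$.

\subsection{$\SU(m+1)$ polynomials}

Let $L=\mathcal O(1)\to\CP^m$ with the Fubini--Study metric, and use the monomial basis. Up to a constant factor, $s_j=\sum_{|J|=N}\xi_{jJ}\sqrt{N!/J!}\;x^J$.

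\begin{cor}
Suppose that $z^0$ has $\nu+1\ge2$ nonzero homogeneous coordinates, and that either $\E\xi^2=0$ or $z^0\notin\mathbb{RP}^m$. Then $\K^N_{nk}\to\K^\infty_{nkm}$ weakly for all $n$ and $k$. If $\E|\xi|^4<\infty$, the error is $O(N^{-1}+N^{-\nu/2}\log^{2n}N)$.
\end{cor}

\begin{proof}
For a unit vector $x\in\C^{m+1}$, the quantity $N^{-m}\|S^N_J([x])\|^2$ is comparable to the multinomial probability $\frac{N!}{J!}\prod_i|x_i|^{2J_i}$. On $U_N$, at least $\nu+1$ of the $|x_i|$ are bounded below. So this probability is $O(N^{-\nu/2})$ by Stirling's formula.

Also $\tau_N\le C|\E\xi^2|\sup|\sum_ix_iy_i|^N$, the supremum being over unit vectors above $U_N$. This is exponentially small if $z^0\notin\mathbb{RP}^m$, since a unit vector with $|\sum x_i^2|=1$ is a multiple of a real vector.
\end{proof}

\subsection{Generic bases}

Let $(L,h)\to M$ be arbitrary, and choose a basis for each $N$ according to Haar measure.

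\begin{cor}
Suppose that $\E\xi^2=0$. For almost every sequence of bases, $\K^N_{nk}\to\K^\infty_{nkm}$ weakly at every $z^0\in M$, for all $n$ and $k$. If $\E|\xi|^4<\infty$, the error is $O(N^{-1}+N^{-m}\log^{2n+1}N)$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{SZ}, for each $B$ there is $C$ such that a uniformly distributed unit vector of $H^0(M,L^N)$ has sup norm greater than $C\sqrt{\log N}$ with probability $O(N^{-B})$. Take $B=m+2$. By a union bound and the Borel--Cantelli lemma, almost surely $\max_\al\sup_M\|S^N_\al\|\le C\sqrt{\log N}$ for large $N$. Thus $\max a_\al^2\le CN^{-m}\log N$ at every point.
\end{proof}

\subsection{Necessity of delocalization}

Not all bases are delocalized. For instance, any basis containing the normalized peak section at $z^0$ is not. For the standard complex Gaussian, which has $\E|\xi|^4=2$, the basis is irrelevant. It does matter as soon as the fourth moment is different.

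\begin{theo}\label{converse}
Suppose that $\E\xi^2=0$ and $\E|\xi|^4\ne2$, the value $\infty$ being allowed. The following are equivalent:
\begin{enumerate}
\item[(a)] the bases are delocalized at $z^0$;
\item[(b)] $\K^N_{nk}\to\K^\infty_{nkm}$ weakly for all $n$ and $k$;
\item[(c)] $\K^N_{n1}\to\K^\infty_{n1m}$ weakly for all $n$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{main}, we need only show that (c) implies (a). As in the proof of that theorem, we may use rational coordinates and Euclidean volumes. Write $f^N=\sum\xi_\al u_\al$.

Suppose that (c) holds and (a) fails. By \eqref{sum} and Montel's theorem, there is a point $w$ such that $\max_\al|u_\al(w)|\ge c$ along a subsequence. Conditions (i) and (ii) hold on every ball. By (i), we may assume that $f^N$ converges in law to a random entire function $f$. By (ii), $f\not\equiv0$ almost surely.

The measure $|Z_u|$ is a constant multiple of $\Delta\log|u|$, and it depends continuously on $u\not\equiv0$. By Theorem \ref{moments} and (c), the variables $(|Z_f|,\phi)$ and $(|Z_g|,\phi)$ have the same moments for every real test function $\phi$. The second is a multiple of $\int\log|g|\,\Delta\phi$, so it has an exponential moment and is determined by its moments. Hence the random measures $|Z_f|$ and $|Z_g|$ have the same law.

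Couple $f$ and $g$ so that these measures are equal. Then $v=\log|f|-\log|g|$ is harmonic on $\C^m$. We have $\E|f(z)|^2\le e^{|z|^2}$, and $g(z)e^{-|z|^2/2}$ is a standard Gaussian. So $\E\max(v(z),0)\le C$ for all $z$. By Fatou's lemma, almost surely the averages of $\max(v,0)$ over $B_\varrho$ stay bounded along some sequence $\varrho\to\infty$. By the mean value property, $v$ is bounded above, and so it is a random constant.

We next show that $v=0$. Given $\ell$, choose $x^1,\dots,x^\ell$ so far apart that the covariance matrix of the variables $g(x^p)e^{-|x^p|^2/2}$ has norm at most $2$. Put
$$Q_\ell(u)=\frac1\ell\sum_p|u(x^p)|^2e^{-|x^p|^2}.$$
Then $Q_\ell(f^N)=\sum q_{\al\al'}\xi_\al\bar\xi_{\al'}$ with $q$ positive semidefinite. By \eqref{near}, the trace of $q$ tends to $1$, and its norm is at most $3/\ell$ for large $N$. The sum of the off-diagonal terms has second moment at most $2\sum|q_{\al\al'}|^2\le C/\ell$. The diagonal terms form a weighted sum of the i.i.d.\ integrable variables $|\xi_\al|^2$, with weights at most $3/\ell$. By the weak law of large numbers,
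$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\E|Q_\ell(f^N)-1|=0.$$
So $Q_\ell(f)\to1$ in probability, and likewise $Q_\ell(g)\to1$. Since $Q_\ell(f)=e^{2v}Q_\ell(g)$, we get $v=0$. In particular, $W=f(w)e^{-|w|^2/2}$ satisfies $\E|W|^4=2$.

On the other hand, order the numbers $u_\al(w)e^{-|w|^2/2}$ by decreasing modulus, and pass to a subsequence along which the $i$-th converges to some $y_i$, for each $i$. Then $y_1\ne0$. By Lindeberg's theorem and $\E\xi^2=0$, the variable $W$ has the law of
$$\sum_iy_i\xi_i+\Big(1-\sum_i|y_i|^2\Big)^{1/2}\gamma,$$
where $\gamma$ is an independent standard complex Gaussian. If $\E|\xi|^4=\infty$, then $\E|W|^4=\infty$ by Jensen's inequality. Otherwise
$$\E|W|^4=2+(\E|\xi|^4-2)\sum_i|y_i|^4\ne2.$$
In both cases we have a contradiction.
\end{proof}

\begin{thebibliography}{BPPSS}

\bibitem[AL]{AL} M. Ancona and T. Letendre, Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields, arXiv:2307.10659.

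\bibitem[APP]{APP} J. Angst, V.-H. Pham and G. Poly, Universality of the nodal length of bivariate random trigonometric polynomials, arXiv:1610.05360.

\bibitem[BC]{BC} T. Bayraktar and \c{C}. \c{C}elik, Zero distribution of random Bernoulli polynomial mappings, arXiv:2301.04203.

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, A direct approach to Bergman kernel asymptotics for positive line bundles, Ark. Mat. 46 (2008).

\bibitem[BD]{BD} P. Bleher and X. Di, Correlations between zeros of non-Gaussian random polynomials, Int. Math. Res. Not. (2004); arXiv:math-ph/0308014.

\bibitem[BSZ]{BSZ} P. Bleher, B. Shiffman and S. Zelditch, Universality and scaling of correlations between zeros on complex manifolds, Invent. Math. 142 (2000).

\bibitem[BPPSS]{BPPSS} L. Buhovsky, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c, Persistent transcendental B\'ezout theorems, arXiv:2307.02937.

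\bibitem[CS]{CS} M. Cornalba and B. Shiffman, A counterexample to the ``transcendental Bezout problem'', Ann. of Math. 96 (1972).

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DNV]{DNV} Y. Do, O. Nguyen and V. Vu, Roots of random polynomials with coefficients of polynomial growth, Ann. Probab. 46 (2018).

\bibitem[Es]{Es} C. G. Esseen, On the concentration function of a sum of independent random variables, Z. Wahrsch. Verw. Gebiete 9 (1968).

\bibitem[FY]{FY} R. Feng and D. Yao, Smallest distances between zeros of Gaussian analytic functions, arXiv:2604.26316.

\bibitem[FPSSZ]{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic version of Zarankiewicz's problem, J. Eur. Math. Soc. 19 (2017).

\bibitem[GS]{GS} L. Gass and M. Stecconi, The number of critical points of a Gaussian field: finiteness of moments, Probab. Theory Related Fields 190 (2024).

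\bibitem[Ha]{Ha} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, J. Combin. Theory Ser. A 69 (1995).

\bibitem[Ke]{Ke} P. Kergin, A natural interpolation of $C^K$ functions, J. Approx. Theory 29 (1980).

\bibitem[LMS]{LMS} A. Ledoan, M. Merkli and S. Starr, A universality property of Gaussian analytic functions, arXiv:1003.1951.

\bibitem[LS]{LS} Z. Lu and B. Shiffman, Asymptotic expansion of the off-diagonal Bergman kernel on compact K\"ahler manifolds, J. Geom. Anal. 25 (2015).

\bibitem[MM]{MM} X. Ma and G. Marinescu, Exponential estimate for the asymptotics of Bergman kernels, Math. Ann. 362 (2015).

\bibitem[Mi]{Mi} C. A. Micchelli, A constructive approach to Kergin interpolation in $\R^k$: multivariate $B$-splines and Lagrange interpolation, Rocky Mountain J. Math. 10 (1980).

\bibitem[NS]{NS} F. Nazarov and M. Sodin, Correlation functions for random complex zeroes: strong clustering and local universality, Comm. Math. Phys. 310 (2012).

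\bibitem[NV]{NV} O. Nguyen and V. Vu, Roots of random functions: a framework for local universality, Amer. J. Math. 144 (2022).

\bibitem[PR]{PR} R. Pollack and M.-F. Roy, On the number of cells defined by a set of polynomials, C. R. Acad. Sci. Paris S\'er. I 316 (1993).

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Random polynomials of high degree and Levy concentration of measure, Asian J. Math. 7 (2003).

\bibitem[Ta]{Ta} M. Talagrand, A new look at independence, Ann. Probab. 24 (1996).

\bibitem[TV1]{TV1} T. Tao and V. Vu, On random $\pm1$ matrices: singularity and determinant, Random Structures Algorithms 28 (2006).

\bibitem[TV2]{TV2} T. Tao and V. Vu, Local universality of zeroes of random polynomials, Int. Math. Res. Not. (2015); arXiv:1307.4357.

\bibitem[Wa]{Wa} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968).

\end{thebibliography}

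\end{document}
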